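\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\QED}[1]{{\bf Q.E.D., #1.}}

\begin{document}
\title{\bf Even Clifford Algebras of Degenerate Quadratic Bundles\\ of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Venkata Balaji proved that a ternary quadratic bundle, however degenerate, is determined up to twist by its even Clifford algebra. We find what this algebra determines in higher rank, when $2$ is invertible on the base. No filtration or involution on the algebra is used. Two bundles of odd rank $n$ on a scheme have Morita equivalent even Clifford algebras exactly when, up to twist and sign, they are orthogonal complements in a regular bundle of rank $2n$ carrying a suitable spinor module. The same holds in even rank if the Clifford bimodule is included. In every rank $n\ge3$ the algebra alone determines the form \'etale locally. It classifies all forms up to similarity over any henselian local ring whose residue field $k$ has $\mathrm I^3(k)=0$.
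\end{abstract}

\tableofcontents

\section{Overview of the Main Results}

\begin{theorem}\label{main}
Let $X$ be a scheme on which $2$ is invertible, and let $n\geq3$ be odd. Two quadratic bundles $(V,q,I)$ and $(V',q',I')$ of rank $n$ on $X$, with no restriction on their degeneration, have Morita equivalent even Clifford algebras if and only if they become linked after one of them is twisted by a line bundle. Thus $C_0$ induces a bijection
$$\left\{\begin{array}{c}\text{quadratic bundles of rank $n$ on $X$,}\\ \text{modulo linkage and twisting}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{even Clifford algebras of such bundles,}\\ \text{modulo Morita equivalence}\end{array}\right\}.$$
\end{theorem}

Here $I$ is the line bundle in which $q$ takes values, and the twist by $L$ is $(V\otimes L,q\otimes\mathrm{id},I\otimes L^2)$. Morita equivalences are $\mathcal O_X$-linear, that is, given by invertible bimodules.

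A \emph{spinor module} for a regular bundle $(W,Q,I)$ of rank $2n$ is a graded module $S=\bigoplus S_i$ over its generalised Clifford algebra \cite{BK}, with each $S_i$ a vector bundle of rank $2^{n-1}$. One exists exactly when $C_0(W)$ is a product of two endomorphism algebras of vector bundles. This says that the discriminant and the Clifford invariant are trivial, and we then say that $W$ has \emph{trivial invariants}.

\begin{definition}\label{link}\rm
Two quadratic bundles $(V,q,I)$ and $(V',q',I')$ of rank $n$ are \emph{linked} if there is a regular bundle $(W,Q,I)$ of rank $2n$ such that
\begin{description}
\item[(a)] $V$ is a subbundle of $W$ with $Q|V=q$, and $(V',q',I')$ is similar to $(V^\perp,-Q,I)$;
\item[(b)] $W$ has a spinor module $S$ with $S_0$ locally free over $C_0(V,q,I)$.
\end{description}
\end{definition}

The freeness in (b) is automatic where $q\ne0$. At a zero of $q$ it only prescribes which half-spinor space is $S_0$.

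The starting point is Theorem 1.1 of \cite{VB}: in rank $3$, isomorphism classes of even Clifford algebras correspond bijectively to quadratic bundles up to twist. For $n\ge5$ that statement fails even for regular forms over $\mathbb R$, because of regular forms with trivial invariants. Theorem \ref{main} says that degeneration adds no further failure. When $q$ and $q'$ are regular one takes $W=V\oplus V'$. In general $W$ has to be constructed, and its existence implies, for instance, that the polar forms have isomorphic cokernels. In rank $3$ the construction turns an algebra isomorphism into a similarity (Remark \ref{three}), so it recovers the injectivity in \cite{VB} when $2$ is invertible.

We deduce Theorem \ref{main} from a statement valid in both parities. An \emph{equivalence of Clifford pairs} is an invertible $C_0(q)$--$C_0(q')$-bimodule $P$ together with a bimodule isomorphism $C_1(q)\otimes P\cong P\otimes C_1(q')$. No multiplication on $C_1$ is part of the data.

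\begin{theorem}\label{pairs}
Let $2$ be invertible on $X$. Two quadratic bundles of any rank $n\ge2$ have equivalent Clifford pairs if and only if they are linked.
\end{theorem}

Over a local ring we can dispense with $C_1$ in even rank as well, and work with isomorphisms.

\begin{theorem}\label{local}
Let $(R,\m,k)$ be a local ring with $2\in R^*$, and let $q,q'$ be forms of rank $n\ge3$ over $R$. Assume that $n$ is odd, or that $q\not\equiv0\bmod\m$, or that $R$ is henselian. Then $C_0(q)\cong C_0(q')$ if and only if, for some $\lambda\in R^*$, the forms $q$ and $-\lambda q'$ are orthogonal complements in a regular form $Q$ of rank $2n$ with trivial invariants. In that case
$$q\perp\mathbb H^n\cong\lambda q'\perp Q,$$
where $\mathbb H$ is the hyperbolic plane.
\end{theorem}

\begin{corollary}\label{bij}
For a local ring $R$ with $2\in R^*$, the following are equivalent:
\begin{description}
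\item[(a)] regular forms of odd rank are determined up to similarity by their even Clifford algebras;
\item[(b)] every regular form of even rank with trivial invariants is hyperbolic;
\item[(c)] all forms covered by Theorem \ref{local} are determined up to similarity by their even Clifford algebras.
\end{description}
In particular, let $R$ be henselian with $\mathrm I^3(k)=0$, for example with $k$ finite or separably closed. Then, for every $n\ge3$, $C_0$ is a bijection from the similarity classes of all forms of rank $n$ onto the isomorphism classes of their even Clifford algebras.
\end{corollary}

\begin{corollary}\label{etale}
On any scheme on which $2$ is invertible, quadratic bundles of the same rank $n\ge3$ with Morita equivalent even Clifford algebras are \'etale locally similar.
\end{corollary}

The ternary correspondence was developed further in \cite{GL,Vo}, and Morita equivalence for flat conic bundles is studied in \cite{Ku2}. Binary forms are classified by pairs consisting of an algebra and a module in \cite{Wo,MV}. Quaternary forms with simple degeneration on regular schemes of dimension at most two are treated in \cite{APS}. The easy half of Theorem \ref{pairs}, from links to Morita equivalences, is a variant of the invariance of Clifford algebras under hyperbolic reduction \cite{ABB,Ku1}. The new part is the converse. It borrows three ideas: gluing forms along their discriminants \cite{Ni}, representing maps of two-term complexes by ``butterflies'' \cite{No}, and Newton's iteration for the polar decomposition \cite{Hi}.

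\begin{remark}\rm
The examples of \S\ref{ex} show that the hypotheses are needed. For $n\ge5$ one cannot replace ``linked'' by ``similar'', nor assume only that $2$ is a nonzerodivisor. Theorem \ref{main} fails in every even rank, and Corollary \ref{etale} fails in rank $2$.

Two questions are left open. We do not characterise intrinsically the algebras that occur, as \cite{VB} does in rank $3$. We also do not know whether Theorem \ref{local} holds when $n$ is even, $q\equiv0\bmod\m$ and $R$ is not henselian.
\end{remark}

Theorems \ref{main} and \ref{pairs} are proved in \S\ref{glob}, and the remaining statements in \S\ref{loc}.

\section{Notations and Preliminaries}

In \S\S2--4, $2$ is invertible, $n\ge2$ and $m=2^{n-1}$. A \emph{point} means a geometric point. Primed symbols refer to $(V',q',I')$. We shall use that a function equal to $1$ at all points has a unique $2^j$-th root with the same property, given by the binomial series.

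\paragraph{Clifford Algebras and Contractions.}
Put $V^\dagger=\Hom(V,I)$ and regard the polar form as a map $b:V\to V^\dagger$. The generalised Clifford algebra is $\bigoplus C_i$, with $C_{i+2}=C_i\otimes I$. Write $A=C_0$ and $N=C_1$. When $I$ is trivial, $C=A\oplus N$ denotes the usual Clifford superalgebra.

Bourbaki's operation for the bilinear form $b/2$ (see \cite[Theorem 2.1]{VB}) gives identifications $A=\bigoplus\Lambda^{2i}V\otimes I^{-i}$ and $N=\bigoplus\Lambda^{2i+1}V\otimes I^{-i}$. For $v\in V$ and homogeneous $y$ we then have
\begin{equation}\label{lr}
l_v(y):=vy=v\wedge y+\tfrac12\partial_{bv}y,\qquad
r_v(y):=(-1)^{\deg y}yv=v\wedge y-\tfrac12\partial_{bv}y .
\end{equation}
Here $\partial_\xi$, for $\xi\in V^\dagger$, is contraction, an antiderivation for both products. Let $\varepsilon:A\to\mathcal O_X$ and $p:N\to V$ be the projections.

An identity that is polynomial over $\mathbb Z[1/2]$ in the coefficients of $q$ can be checked for a regular complex form with an orthogonal basis $e_i$. There $e_Se_T$ is a multiple of $e_{S\triangle T}$. We call this a \emph{generic check}. Define $\rho:\Hom(A,N)\to V^\dagger$ by
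$$\rho(D)(v)=2^{2-n}\Tr_A\bigl(a\mapsto vD(a)\bigr).$$

\begin{lemma}\label{rho}
We have $\rho(\partial_\xi)=\xi$ for $\xi\in V^\dagger$, and $\rho([y,\cdot\,])=b(py)$ for $y\in N$.
\end{lemma}

\noindent{\bf Proof.} Make a generic check. The map $a\mapsto e_i\partial_{e_j^*}a$ has trace zero for $j\ne i$. For $j=i$ it projects onto the span of the $2^{n-2}$ even monomials containing $e_i$. The map $a\mapsto e_i[e_S,a]$ has trace zero unless $S=\{i\}$, and $[e_j,\cdot\,]=\partial_{be_j}$ on $A$. \QED{Lemma \ref{rho}}

\paragraph{Weights over a Field.}
Over an algebraically closed field write $V=V_0\perp V_1$, where $V_1$ is the radical, and put $r=\dim V_0$. Then $C$ is the graded tensor product of $C(V_0)$ and $\Lambda V_1$. The degree in $V_1$ is called the \emph{weight}. The associated filtration is by the powers of the ideal $J=V_1C$.

The radical of $A$ is $\mathfrak r=J\cap A$, and $A/\mathfrak r=C_0(V_0)$. If $r\geq1$, the weight filtrations on $A$ and $N$ are given by $\mathfrak r^i$ and $\mathfrak r^iN$. If $r=0$, these same subspaces consist of the elements of weight at least $2i$ and $2i+1$ respectively.

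\paragraph{Generators of a Morita Equivalence.}
Let $P$ be an invertible $A$--$A'$-bimodule. At a point, $A/\mathfrak r$ is a product of matrix algebras of one size $d$, so $A=M_d(B)$ with $B$ basic. Likewise $A'=M_{d'}(B)$. Since $A$ and $A'$ have the same dimension, $d=d'$, and $P$ is free of rank one there. By the Noether--Deuring theorem and Nakayama's lemma, $P$ is Zariski locally free of rank one over $A$.

For an equivalence of pairs put $P_1=N\otimes_AP=P\otimes_{A'}N'$. A local generator $e$ of $P$ defines an algebra isomorphism $\phi:A'\to A$ and a $\phi$-semilinear bimodule isomorphism $\omega:N'\to N$ by
$$ea'=\phi(a')e,\qquad ey'=\omega(y')e.$$
Replacing $e$ by $ue$ conjugates both maps by $u$. We also put $\mu'(y,z)=\phi\bigl(\omega^{-1}(y)\,\omega^{-1}(z)\bigr)\in A\otimes I'$ for $y,z\in N$.

\paragraph{Spinor Modules.}
A regular bundle of even rank has spinor modules \'etale locally. Any two are locally isomorphic up to the shift $S[1]$, and their automorphisms are scalars. In the situation of Definition \ref{link}(a), identify $V'$ with $V^\perp$ and $I'$ with $I$. The rule $s\cdot v'=(-1)^{\deg s}v's$ makes a spinor module into a bimodule over the Clifford algebras of $q$ and $q'$.

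\begin{lemma}\label{model}
Over an algebraically closed field, $V\cap V'$ is the radical of both $V$ and $V'$. Identify $(V',q')$ with $(V,q)$ by an isometry that is the identity on this radical. Then every spinor module of $W$ is isomorphic, as a bimodule, to $C$ or to $C[1]$.
\end{lemma}

\noindent{\bf Proof.} The operators $v\wedge{}+\partial_\xi$ make $C$ a spinor module for the hyperbolic space $V\oplus V^*$. By \eqref{lr}, the maps $v\mapsto l_v$ and $v'\mapsto r_{v'}$ embed $V+V'$ isometrically into this space. Witt's theorem extends the embedding to an isometry $W\cong V\oplus V^*$. \QED{Lemma \ref{model}}

\section{Proof of the Global Classification: Theorems \ref{main} \& \ref{pairs}}\label{glob}

\paragraph{Reduction of Theorem \ref{main} to Theorem \ref{pairs}.}
Let $n$ be odd, and let $\tau$ be the projection of $N$ onto its top summand $\Omega=\det V\otimes I^{-(n-1)/2}$. By \eqref{lr}, $\tau(va)=\tau(av)$ for $v\in V$ and $a\in A$. Moving one vector at a time gives $\tau(ay)=\tau(ya)$ for $y\in N$. The pairing $\tau(ay)$ is perfect, since it is triangular with respect to the exterior pairing. Hence $N\cong\Hom(A,\Omega)$ as a bimodule.

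Twisting by $L$ leaves $A$ unchanged and tensors $N$ and $\Omega$ by $L$. So we may assume $\Omega'=\Omega$. For any invertible bimodule $P$, both $N\otimes P$ and $P\otimes N'$ are then isomorphic to $\Hom(P^{-1},\Omega)$. Thus every Morita equivalence is, after a twist, an equivalence of pairs.

\paragraph{From a Link to an Equivalence.}
Let $W$ and $S$ be as in Definition \ref{link}, and apply Lemma \ref{model} at a point. If $q\ne0$ there, multiplication by an anisotropic vector identifies $C[1]$ with $C$, with the right action twisted by an automorphism. If $q=0$, the even part of $C[1]$ is $\Lambda^{\rm odd}V$, which needs $n$ generators, so (b) forces $S\cong C$. In either case $S_0$ is free of rank one on each side, and the maps
$$A'\to\End_A(S_0)^{\rm op},\qquad N\otimes_AS_0\to S_1\leftarrow S_0\otimes_{A'}N'$$
are bijective at the point. These are maps of vector bundles, so they are isomorphisms. Thus $P=S_0$ is an equivalence of pairs.

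In the rest of this section we fix an equivalence of pairs $P$ and construct a link.

\paragraph{The Equivalence at a Point.}
\begin{lemma}\label{fibre}
Over an algebraically closed field there are a generator $e$ and a similarity $(g,\lambda):(V',q',I')\to(V,q,I)$ such that, after the two forms are identified by $(g,\lambda)$:
\begin{description}
\item[(a)] $\psi=\phi\oplus\omega$ satisfies $(\psi-1)J^i\subset J^{i+1}$;
\item[(b)] $\mu'(y,z)-yz\in J^{i+j+2}$ for $y\in N\cap J^i$ and $z\in N\cap J^j$.
\end{description}
Property (b) then holds for every generator.
\end{lemma}

\noindent{\bf Proof.} The dimensions of $A/\mathfrak r$ and $N/\mathfrak rN$ determine $r$. So we may identify the two forms, and $\psi$ preserves the weight filtration.

Suppose $r=0$. Choose $g$ so that $\gr\omega$ is the identity on $V$. Let $h$ be the map induced by $\phi$ on $\Lambda^2V$. Applying $\omega$ to $(v\wedge w)v=(v\wedge w)w=0$ shows that $h(v\wedge w)$ is a multiple of $v\wedge w$. So $h$ is a scalar, and the choice of $\lambda$ makes it $1$. Then $\gr\psi=1$. By parity $\psi-1$ raises weights by at least two, which gives (a) and (b).

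Suppose $r\ge1$. Multiplication is a bimodule isomorphism $N\otimes_AN\cong A$, and so is $\mu'$. Hence $\mu'(y,z)=cyz$ for a central unit $c$ of $A$. The identity $\mu'(x,y)z=x\mu'(y,z)$ shows that $c$ commutes with $N$. By \eqref{lr}, $c\in\Lambda^{\rm even}V_1$. Changing the identification by a homothety, we get $c\in1+J^2$, which is (b).

Now $\gr\psi$ is an automorphism of the superalgebra $C$ that preserves weights. By the graded Skolem--Noether theorem, its restriction to $C(V_0)$ is conjugation by an even unit composed with an isometry. Changing $e$ and $g$, we make this restriction the identity. Then $\gr\psi$ preserves the supercentraliser $\Lambda V_1$ of $C(V_0)$ and acts on it through $\mathrm{GL}(V_1)$. Absorbing this into $g$ gives (a).

The last assertion holds because conjugation preserves the product and $J$. \QED{Lemma \ref{fibre}}

\begin{lemma}\label{lambda}
There is an isomorphism $I'\cong I$ whose value at each point is the $\lambda$ of Lemma \ref{fibre}.
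\end{lemma}

\noindent{\bf Proof.} There is a natural isomorphism $\det N\otimes(\det A)^{-1}\cong I^{m/2}$. Indeed $\det V$ occurs with exponent $\sum(-1)^i\binom{n-1}i=0$, and homotheties determine the exponent of $I$. So $\det\omega/\det\phi$ is a local isomorphism $\delta:I'^{\,m/2}\to I^{m/2}$.

Left multiplication by $u\in A$ has the same determinant on $A$ and on $N$, and so does right multiplication. (Generically, multiply on the other side by an anisotropic vector.) Hence $\delta$ is independent of $e$ and is globally defined. At each point $\delta=\lambda^{m/2}$, by Lemma \ref{fibre}(a).

Locally, trivialise $I$ and $I'$, choose $v,\xi$ with $\xi(v)=1$, and put
$$t=2^{2-n}\Tr_A\bigl(a\mapsto\mu'(v,\partial_\xi a)\bigr).$$
A contraction lowers weights by at most one. So Lemmas \ref{fibre}(b) and \ref{rho} give $t=\lambda^{-1}$ at every point. Therefore $t^{-1}(\delta t^{m/2})^{2/m}$ is the unique $(m/2)$-th root of $\delta$ with the required values. By uniqueness these roots glue. \QED{Lemma \ref{lambda}}

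\medskip
We identify $I'$ with $I$ by this isomorphism.

\paragraph{The Correspondence Attached to $P$.}
Consider the two-term complexes $K=[b:V\to V^\dagger]$ and $K'=[b':V'\to V'^\dagger]$. A \emph{correspondence} is a vector bundle $F$ with maps
$$V\oplus V'\xrightarrow{\ i\ }F\xrightarrow{\ j=(j_1,j_2)\ }V^\dagger\oplus V'^\dagger,\qquad ji=b\oplus(-b'),$$
such that $0\to V\to F\to V'^\dagger\to0$ is exact. On an affine open set we can split this sequence and write
\begin{equation}\label{split}
F=V\oplus V'^\dagger,\qquad i(v,v')=(v+f_0v',-b'v'),\qquad j(v,\xi')=(bv+f_1\xi',\xi').
\end{equation}
The condition on $ji$ reads $bf_0=f_1b'$. So $f=(f_0,f_1)$ is a chain map $K'\to K$. Changing the splitting changes $f$ by an arbitrary homotopy. Thus, on an affine scheme, correspondences up to isomorphism are the same as homotopy classes of chain maps. We call $f$ the \emph{class} of $F$.

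\begin{proposition}\label{atiyah}
There is a correspondence $F$ whose class at each point is that of the isometry $g$ of Lemma \ref{fibre}.
\end{proposition}

\noindent{\bf Proof.} Let $\widetilde F$ be the sheaf of pairs $(\nabla,\xi')$, where $\xi'\in V'^\dagger$ and $\nabla:P\to P_1$ is an $\mathcal O_X$-linear map with
$$\nabla(xa')=\nabla(x)a'+x\,\partial_{\xi'}a'\qquad(x\in P,\ a'\in A').$$
The pairs with $\xi'=0$ are the left multiplications by sections of $N$. Locally every $\xi'$ occurs, with $\nabla(ea')=e\,\partial_{\xi'}a'$. So $\widetilde F$ is an extension of $V'^\dagger$ by $N$. Put $F=\widetilde F/\ker p$.

For $a\in A$ the commutator $[\nabla,a]$ is right $A'$-linear, so it is left multiplication by some $D(a)\in N$. Set $j(\nabla,\xi')=(\rho(D),\xi')$. If $\nabla$ is left multiplication by $y$, then $\rho(D)=b(py)$ by Lemma \ref{rho}. Hence $j$ is defined on $F$.

Let $i$ send $v$ to left multiplication by $v$, and $v'$ to right multiplication by $v'$. The latter has $\xi'=-b'v'$ and $D=0$. So $F$ is a correspondence. In the splitting given by a generator $e$,
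$$f_0=p\,\omega|V',\qquad f_1(\xi')=\rho(\omega\,\partial_{\xi'}\phi^{-1}).$$

At a point, take $e$ and the identification of Lemma \ref{fibre}. For $v\in V_1$ we have $\omega(v)\in v+J^2$, so $f_0v=v$. Moreover $\omega\partial_\xi\phi^{-1}-\partial_\xi$ preserves the filtration, while multiplication by $v\in V_1$ raises it. So $f_1(\xi)(v)=\xi(v)$. Thus $f$ is the identity on the cohomology groups $V_1$ and $V_1^*$. Over a field this makes it homotopic to the identity. \QED{Proposition \ref{atiyah}}

\begin{remark}\label{three}\rm
Let $n=3$, and let $P$ come from a global isomorphism $\phi$. Twist so that $\Omega'=\Omega$; then $\omega$ is the inverse transpose of $\phi$. The subbundle $V\subset\Hom(A,\Omega)$ is the annihilator of $1$, and $\Lambda^2V\otimes I^{-1}$ is the trace-zero part of $A$. So $\omega(V')=V$, and $(\phi,\omega)$ is the map of exterior algebras induced by $f_0$ and by the isomorphism $I'\cong I$ coming from $\det f_0$. Hence $f_1$ is the inverse transpose of $f_0$, and $bf_0=f_1b'$ says that $f_0$ is a similarity.
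\end{remark}

\paragraph{Construction of the Regular Bundle.}
\begin{proposition}\label{newton}
Let $F$ be a correspondence whose class at each point $x$ is that of an isometry $g_x$. Then there is a regular bundle $(W,Q,I)$ containing $V$ and $V'$ as orthogonal complements, with $Q|V=q$ and $Q|V'=-q'$. Moreover $v'=g_xv'$ in $W_x$ for every $v'$ in the radical of $V'_x$.
\end{proposition}

\noindent{\bf Proof.} {\em Duals.} The sequence $0\to V'\to F\to V^\dagger\to0$ is the cone of $f$. It is exact at all points, hence exact. So $F^\dagger=\Hom(F,I)$, with the maps $j^T$ and $i^T$, is again a correspondence.

Put $f^\dagger=(f_1^T,f_0^T):K\to K'$. We claim that $F^\dagger$ has class $(f^\dagger)^{-1}$. The complex $[V\oplus V'\to F]$ maps to $K'$ by $(-\mathrm{pr}_2,j_2)$ and to $K$ by $(\mathrm{pr}_1,j_1)$. Both maps are quasi-isomorphisms, and by \eqref{split} the class of $F$ is the inverse of the first followed by the second. For $F^\dagger=V^\dagger\oplus V'$, the map to $K$ has the section $v\mapsto(v,-f_1^Tv)$, $\xi\mapsto(\xi,0)$. Its composite with the map to $K'$ is $f^\dagger$, which proves the claim.

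{\em Averages.} Given correspondences $F_1$ and $F_2$, set
$$F_1*F_2=(F_1\times_{V'^\dagger}F_2)/\{(iv,-iv):v\in V\}.$$
Let $i$ be the diagonal map, and let $j$ be the average of the two maps $j$. By \eqref{split} this is a correspondence whose class is the average of the two classes.

{\em Iteration.} Define $F^{(0)}=F$ and $F^{(s+1)}=F^{(s)}*(F^{(s)})^\dagger$. At each point the class remains $g_x$, so every step is defined. Work on an affine open set, write $f_{(s)}$ for the class of $F^{(s)}$, and put $U_s=f_{(s)}^\dagger f_{(s)}$. In the homotopy category,
\begin{equation}\label{conv}
U_{s+1}-1=\tfrac14(U_s-1)^2U_s^{-1}.
\end{equation}

The chain map $\nu=f^\dagger f-1$ has components $\nu_0$ and $\nu_1=\nu_0^T$. It vanishes on $\coker b'$ at every point, so it is nilpotent on this finitely generated module. Thus $\nu_1^d=b'h$ for some $d$ and some $h:V'^\dagger\to V'$. Transposing gives $\nu_0^d=h^Tb'$. Hence
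$$\nu_0^{2d}=(h^Tb'h)b',\qquad \nu_1^{2d}=b'(h^Tb'h),$$
and $\nu^{2d}$ is null-homotopic. Let $X_s$ be the largest open set on which $U_s=1$ locally. By \eqref{conv}, the $X_s$ increase and cover $X$. On $X_s$ the correspondences $F^{(s)}$ and $(F^{(s)})^\dagger$ are locally isomorphic.

{\em The form.} Suppose that $\theta:G\to G^\dagger$ is an isomorphism of correspondences, and view it as a bilinear form on $G$. Then
\begin{equation}\label{theta}
\theta(iz,y)=\theta(y,iz)=\langle z,jy\rangle\qquad(z\in V\oplus V',\ y\in G).
\end{equation}
Its symmetric part $\theta^+$ also satisfies \eqref{theta}. So $\theta^+$ is a map of correspondences, and hence an isomorphism. Transport $\theta^+$ to $G*G^\dagger$ by the isomorphism $c_\theta(y)=(y,\theta y)$.

The result does not depend on $\theta$. Any other choice is $\theta_1=\theta(1+a)$, where $ai=0$ and $ja=0$. In particular $a$ takes values in $i(V)$, so $c_{\theta_1}=c_\theta(1+a/2)$. Formula \eqref{theta} gives
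$$\theta^+\bigl((1+a/2)y,(1+a/2)z\bigr)=\theta^+(y,z)+\tfrac12\bigl(\theta(ay,z)+\theta(az,y)\bigr)=\theta_1^+(y,z),$$
as required.

Consequently $F^{(s+1)}|X_s$ carries a canonical regular symmetric form $\theta$ satisfying \eqref{theta}. For this form, $c_\theta$ is an isometry onto $F^{(s+2)}|X_s$. Gluing along the increasing sequence $X_s$ gives $W$, with $Q(y)=\theta(y,y)/2$. By \eqref{theta}, $Q|V=q$, $Q|V'=-q'$ and $V^\perp=\ker j_1=V'$. The last assertion follows from \eqref{split}. \QED{Proposition \ref{newton}}

\paragraph{Construction of the Spinor Module.}
Take the bundle $W$ given by Propositions \ref{atiyah} and \ref{newton}. Let $S$ be a spinor module of $W$ over some \'etale $X$-scheme. We use $P$ to remove the ambiguity in $S$, so that the local spinor modules descend.

Let $\cH=\Hom_{A'}(P,S_0)$ be the sheaf of right $A'$-linear maps. It is a vector bundle of rank $m$. Each $s\in\cH$ extends to a map $P_1\to S_1$. So for $y,z$ both in $A$ or both in $N$, we can define $ysz\in\cH$ by $x\mapsto y\,s(zx)$. (We suppress powers of $I$.) Define $\Theta_s:A\to\cH$ by
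$$\Theta_s(v_1\wedge\dots\wedge v_d)=2^{-d}\sum_{T\subset\{1,\dots,d\}}\operatorname{sgn}(T,T^c)\;v_T\,s\,v_{T^c},$$
where $v_T$ is the exterior product in increasing order. Then $\Delta(s)=\det\Theta_s$ is a homogeneous polynomial map of degree $m$ from $\cH$ to $\det\cH\otimes(\det A)^{-1}$. It is natural in $S$.

\begin{lemma}\label{Delta}
At a point, use the generator and the identification of Lemma \ref{fibre}, so that $\cH=S_0$ and Lemma \ref{model} applies. If $S\cong C$, then $\Delta(s)=\varepsilon(s)^m$. If $S\cong C[1]$, then $\Delta=0$.
\end{lemma}

\noindent{\bf Proof.} In these terms $ysz$ is the bimodule product $y\cdot s\cdot\psi^{-1}(z)$. If $\psi$ were the identity, we would have $\Theta_s(a)=a\wedge s$ in both cases. To see this, take the $v_i$ orthogonal and expand $\prod\frac12(l_{v_i}+r_{v_i})$ using \eqref{lr}. By Lemma \ref{fibre}(a), it follows that $\Theta_s$ preserves the weight filtration and has the same associated graded map as $a\mapsto a\wedge s$.

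If $S\cong C$, this map $A\to A$ has determinant $\varepsilon(s)^m$.

If $S\cong C[1]$, the map $a\mapsto a\wedge s$ goes from $A$ to $N$. It is not surjective, because its composite with $p$ has rank at most one. For $r\ge1$ the graded pieces of $A$ and $N$ have equal dimensions, so $\Theta_s$ is not bijective either. For $r=0$ the composite $p\Theta_s$ itself has rank at most one. \QED{Lemma \ref{Delta}}

\medskip
The loci where $\Delta\neq0$ for $S$ and for $S[1]$ are therefore open and complementary. So there are an \'etale cover $\{X_\alpha\}$, spinor modules $S^\alpha$ on $X_\alpha$, and sections $s_\alpha\in\cH^\alpha$ with $\Delta(s_\alpha)$ nowhere zero. On overlaps, $S^\alpha$ and $S^\beta$ are locally isomorphic. At each point $\Delta$ determines the linear form $\varepsilon$ up to a scalar. Call an isomorphism $\gamma:S^\alpha\to S^\beta$ \emph{normalised} if
$$\Delta(\gamma s_\alpha)=\Delta(s_\beta),\qquad\text{and}\qquad \varepsilon(\gamma s_\alpha)=\varepsilon(s_\beta)\text{ at every point.}$$

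For any $\gamma$, the regular function $d\Delta_{s_\beta}(\gamma s_\alpha)/m\Delta(s_\beta)$ takes the values $\varepsilon(\gamma s_\alpha)/\varepsilon(s_\beta)$. Dividing $\gamma$ by it achieves the second condition. Then $\Delta(\gamma s_\alpha)/\Delta(s_\beta)$ equals $1$ at all points, and dividing by its distinguished $m$-th root achieves the first. A normalised isomorphism is unique, by the uniqueness of that root.

Normalised isomorphisms are closed under composition, so they form a descent datum. We obtain a spinor module $S$ on $X$ that is isomorphic to $C$ at every point. Hence $S_0$ is locally free over $A$, and the two bundles are linked. \QED{Theorems \ref{pairs} \& \ref{main}}

\section{Proof of the Local Classification: Theorem \ref{local} \& Its Corollaries}\label{loc}

All line bundles are now trivial. Suppose that $Q$ exists as in Theorem \ref{local}. After a shift, its spinor module has $S_0$ free at the closed point, hence free. So $S_0$ is an invertible bimodule that is free of rank one, and $A\cong A'$.

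In $\lambda q'\perp Q$, the diagonal copy of $V'$ is totally isotropic and pairs perfectly with a complement of $V$ in $W$. The induced form on its orthogonal modulo itself is $q$. This gives $\lambda q'\perp Q\cong q\perp\mathbb H^n$.

Conversely, let $\phi:A'\to A$ be an isomorphism. For odd $n$, Theorem \ref{main} applies. For $n\geq3$ the algebra $A\otimes k$ is commutative exactly when $q\equiv0\bmod\m$. So either both forms vanish modulo $\m$ or neither does. The next two propositions, together with Theorem \ref{pairs}, settle these two cases.

\paragraph{Forms That Do Not Vanish at the Closed Point.}
\begin{proposition}\label{prim}
If $q,q'\not\equiv0\bmod\m$, then there is a $\phi$-semilinear bimodule isomorphism $N'\cong N$.
\end{proposition}

\noindent{\bf Proof.} We may assume that $R$ is noetherian. Identify $A'$ with $A$ by $\phi$.

{\em Step 1.} We show, over any noetherian base on which $q$ and $q'$ are nowhere zero, that if $\phi$ extends to a superalgebra isomorphism at a point, then $N'\cong N$ on an \'etale neighbourhood of that point.

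Consider the graded bimodule $Y=C\otimes_AC'$, whose odd part is $N\oplus N'$. At the point, $y\otimes z\mapsto(yz,y\sigma(z))$ identifies $Y$ with $C\oplus C_\sigma$. Here $\sigma$ is the parity automorphism, and $C_\sigma$ has its right action twisted by $\sigma$.

We have $\operatorname{Ext}^1(C,C_\sigma)=0$ in graded bimodules. Indeed, an even derivation $D:C\to C_\sigma$ satisfies
$$0=D(v^2)=vD(v)-D(v)v=2v\wedge D(v).$$
By exactness of the Koszul complex, $D(v)=v\wedge c=\frac12(vc-c\sigma(v))$ for some even $c$. So $D$ is inner.

This Ext group contains the obstructions to lifting the sub-bimodule $C\subset Y$. Hence the scheme of graded sub-bimodules of $Y$ with locally free quotient is smooth over the base at $C$. So $C$ extends to a sub-bimodule on an \'etale neighbourhood. The odd part of this sub-bimodule projects isomorphically onto both $N$ and $N'$, at the point and hence near it.

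{\em Step 2.} We show that over an algebraically closed field $\phi$ always extends to the superalgebras. Since $A/\mathfrak r$ determines $r\ge1$, we may take $q'=q$. It is enough to extend $\phi$ to the bimodules: the unit $c$ in the proof of Lemma \ref{fibre} has a square root in $\Lambda^{\rm even}V_1$, by which $\omega$ can be corrected.

By Step 1, the automorphisms that extend form an open subgroup of $\operatorname{Aut}(A)$. Rescaling $V_1$ connects $\phi$ to $\gr\phi$, so we may assume that $\phi$ preserves weights. After composing with an inner automorphism and possibly a reflection, we may assume that it fixes $C_0(V_0)$ pointwise. It is then determined by its action on the bimodule $V_1\otimes C_1(V_0)$.

For odd $r$, the bimodule $C_1(V_0)$ is simple, so $\phi$ comes from $\mathrm{GL}(V_1)$. For even $r$, it has two nonisomorphic simple summands, on which $\phi$ acts by $g_+,g_-\in\mathrm{GL}(V_1)$. The relation $v\wedge v=0$ gives $g_+v\wedge g_-v=0$, so $g_+$ and $g_-$ are proportional. Conjugation by a central unit of $C_0(V_0)$ makes them equal. Again $\phi$ comes from an isometry.

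{\em Step 3.} By Steps 1 and 2, $N'\cong N$ over the strict henselisation of $R$. Let $\mathcal Z$ be the centre of $A$. The bimodule maps $N'\to N$ form a $\mathcal Z$-module that becomes free of rank one after this faithfully flat base change. As $\mathcal Z$ is semilocal, that module is free, and a generator is an isomorphism. \QED{Proposition \ref{prim}}

\paragraph{Forms That Vanish at the Closed Point.}
\begin{proposition}\label{zero}
Let $R$ be henselian, $n\ge4$, and $q\equiv q'\equiv0\bmod\m$. If $A\cong A'$, then $q$ and $q'$ are similar.
\end{proposition}

We write $V=V'=R^n$ and regard $b,b'$ as symmetric matrices. We need a standard square-root argument.

\begin{lemma}\label{sqrt}
Over a henselian local ring, suppose $Gb'=bG'$ with $G\equiv G'\equiv1\bmod\m$. Then $b'=g^Tbg$ for some $g\equiv1\bmod\m$.
\end{lemma}

\noindent{\bf Proof.} The matrix $Gb'G^T=bU$ is symmetric, where $U=G'G^T$. So $U^Tb=bU$. The henselian local ring $R[U]$ contains a square root $U_1\equiv1$ of $U$. Then $U_1^Tb=bU_1$ and $Gb'G^T=U_1^TbU_1$. \QED{Lemma \ref{sqrt}}

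\medskip
\noindent{\bf Proof of Proposition \ref{zero}.} All the data descend to a noetherian local subring dominated by $R$. We work over that subring until the last step.

{\em Step 1: the linear part of $\phi$.} Modulo $\m$, $\phi$ is an automorphism of $\Lambda^{\rm even}k^n$. It induces a linear automorphism $h$ of $\Lambda^2k^n$ preserving the cone $x\wedge x=0$. By the description of the automorphisms of Grassmannians \cite{Ch}, either $h$ is a scalar multiple of some $\Lambda^2g$, or $n=4$ and $h$ induces an outer automorphism of $\mathrm{SL}_4$.

In the second case $b=b'=0$. To see this, suppose that both lie in $\m^s$. Modulo $\m^{s+1}$, the map $h$ carries the Lie bracket $[\ ,\ ]_{b'}$ on $\Lambda^2V$ to $[\ ,\ ]_b$. Such brackets form a simple $\mathrm{SL}_4$-module of type $S^2V^*$. The map $h$ carries it to a module of the different type $S^2V$. Hence $b$ and $b'$ lie in $\m^{s+1}$, and Krull's intersection theorem applies.

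In the first case we replace $q'$ by a similar form so that $h=1$. Then $\phi-1$ raises exterior degrees modulo $\m$.

{\em Step 2: a retract of the Hochschild complex.} Identify $\Lambda^2V$ with the alternating matrices, and consider the two complexes
$$\mathcal T_b:\ \Lambda^2V\xrightarrow{\alpha_b}\End V\xrightarrow{\beta_b}S^2V^*,\qquad
\mathcal C_b:\ A\xrightarrow{\rm ad}\End A\xrightarrow{d}\Hom(A\otimes A,A).$$
Here $\alpha_b(x)=xb$, $\beta_b(M)=bM+M^Tb$, and $dD(a,a')=D(a)a'+aD(a')-D(aa')$.

There is a chain map $\iota:\mathcal T_b\to\mathcal C_b$. Its component $\iota_0$ is the inclusion, and $\iota_1(M)$ is the derivation of $\wedge$ extending $M$. The component $\iota_2(\delta)$ is the derivative of the Clifford product with respect to $b$ in the direction $\delta$. The first square commutes because $\operatorname{ad}x$ acts on $V$ by $xb$. The second commutes by differentiating the $\mathrm{GL}(V)$-naturality of the product.

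We construct a retraction $\pi$. Let $\pi_0$ be the projection. Define operators on $A$ by
$$\mathsf z(v,\xi)=v\wedge\partial_\xi-\tfrac12\xi(v),\qquad \mathsf y(\xi,w)=\partial_\xi r_w-\tfrac12\xi(w),$$
and define $\pi_1$ by
$$\xi\bigl(\pi_1(D)v\bigr)=2^{3-n}\Tr\bigl(D\,\mathsf z(v,\xi)\bigr).$$
Counting even subsets gives $\pi_1\iota_1=1$. A generic check gives $\pi_1(\operatorname{ad}e_S)=0$ for $|S|\ne2$. So $\pi_1\operatorname{ad}=\alpha_b\pi_0$.

Write $L_a$ for left multiplication by $a$. A generic check also gives
\begin{equation}\label{tr0}
\Tr\bigl(L_a\,\mathsf y(\xi,w)\bigr)=0\qquad(a\in A).
\end{equation}
Indeed, for $\xi=e_j^*$ and $w=e_i$, the only cases to examine are $a=1$ with $i=j$, and $a=e_je_i$ with $i\ne j$. In the first, the trace is $2^{n-2}-m/2=0$. In the second, it is a multiple of $\sum(-1)^{|T\cap\{i\}|}$ over the even subsets $T$ containing $j$. This sum vanishes for $n\geq3$.

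Now let $e_1,\dots,e_n$ be the standard basis of $V$, and choose for each $i$ an index $j\ne i$. For a $2$-cochain $\gamma$, let $\pi_2(\gamma)$ be the symmetric part of the bilinear form
$$(e_i,w)\mapsto-2^{4-n}\Tr\bigl(\gamma(e_je_i,\cdot\,)\,\mathsf y(e_j^*,w)\bigr).$$
We have $dD(a,\cdot\,)=L_{Da}+[L_a,D]$ and $[\mathsf y(e_j^*,w),L_{e_je_i}]=l_{e_i}r_w$. With \eqref{tr0}, this shows that for $\gamma=dD$ the bilinear form is $(v,w)\mapsto-2^{4-n}\Tr(D\,l_vr_w)$. By \eqref{lr}, $l_vr_v=-\mathsf z(v,bv)$. Hence $\pi_2d=\beta_b\pi_1$. It follows that $\pi_2\iota_2\beta_b=\beta_b$. Since $\beta_b$ is generically surjective, $\pi_2\iota_2=1$ identically.

Modulo $\m$, the maps $\iota$ and $\pi$ are homogeneous for the exterior degree. By Step 1, the composite $\Phi=\pi\phi_*\iota':\mathcal T_{b'}\to\mathcal T_b$ is therefore a chain map congruent to $1$ modulo $\m$.

{\em Step 3: approximation.} We show by induction on $s$ that $b'\equiv g^Tbg\bmod\m^s$ for some $g\equiv1\bmod\m$. After a change of basis we may assume that $\delta=b'-b$ has entries in $\m^s$. Work modulo $\m^{s+1}$ and write $\Phi=1+D$. The chain conditions become
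\begin{equation}\label{chain}
\alpha_\delta=\alpha_bD_0-D_1\alpha_b,\qquad\beta_\delta=\beta_bD_1-D_2\beta_b .
\end{equation}
Let $E_{ij}$ be the matrix units. For maps $\alpha:\Lambda^2V\to\End V$ and $\beta:\End V\to S^2V^*$, define matrices
$$t_1(\alpha)_{ik}=\sum_j\alpha(E_{ji}-E_{ij})_{jk},\qquad t_2(\beta)_{ik}=\sum_j\beta(E_{ij})_{kj}.$$
Then $t_1(\alpha_\delta)=(n-1)\delta$ and $t_2(\beta_\delta)=(n+1)\delta$.

Let $\mathcal M$ be the module of matrices $Yb+bZ$ with $Y\equiv Z\equiv0\bmod\m$, and put
$$\kappa_{ik}=\sum_{j,l}b_{jl}\,D_1(E_{il})_{jk}.$$
Expand the right sides of \eqref{chain}. A term in which $b$ carries one of the free indices $i,k$ lies in $\mathcal M$. This gives, modulo $\mathcal M$,
$$t_1(\alpha_bD_0)\equiv0,\qquad t_1(D_1\alpha_b)\equiv-\kappa,\qquad t_2(\beta_bD_1)\equiv\kappa,\qquad t_2(D_2\beta_b)\equiv0.$$
So $(n-1)\delta\equiv\kappa\equiv(n+1)\delta$, and $2\delta\in\mathcal M$. Writing $\delta=Yb+bZ$, we get $(1-Y)b'=b(1+Z)$ modulo $\m^{s+1}$. Lemma \ref{sqrt}, applied to this artinian quotient, completes the induction.

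Thus the linear system $(1-Y)b'=b(1+Z)$, with $Y\equiv Z\equiv0\bmod\m$, is solvable modulo every $\m^s$. By Krull's intersection theorem it is solvable. Lemma \ref{sqrt}, applied over the original henselian ring, gives $b'\cong b$. \QED{Proposition \ref{zero} \& Theorem \ref{local}}

\paragraph{Proof of the Corollaries.}
Over a local ring with $2$ invertible, regular summands cancel from arbitrary forms. Indeed, if $q(v)=q(w)$ is a unit, then one of $q(v\pm w)$ is a unit, and a reflection carries $v$ to $\pm w$. So (b) implies (c) by Theorem \ref{local}. Clearly (c) implies (a).

Assume (a), and let $Q$ be regular of rank $2d$ with trivial invariants. The forms $Q\perp\langle-1\rangle$ and $\mathbb H^d\perp\langle-1\rangle$ both have even Clifford algebra $M_{2^d}(R)$, so they are similar. They have odd rank and equal discriminants, so the multiplier is a square. Cancellation gives $Q\cong\mathbb H^d$.

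By Merkurjev's theorem \cite[Chapter VIII]{EKM}, a regular form over $k$ of even rank with trivial invariants lies in $\mathrm I^3(k)$. If this ideal is zero, the form is hyperbolic. Hyperbolicity lifts over a henselian ring, so (b) holds there. This proves Corollary \ref{bij}.

For Corollary \ref{etale}, recall from \S2 that a Morita equivalence is locally an isomorphism. Apply Corollary \ref{bij} to the strict henselisations of $X$ and spread out. \QED{Corollaries \ref{bij} \& \ref{etale}}

\section{Sharpness of the Hypotheses}\label{ex}

\paragraph{Similarity Is Too Much to Ask.}
Let $n\ge5$, let $a_1,\dots,a_n$ be units, and put $d=a_1a_2a_3a_4$. Replacing $e_i$ by $e_ie_1e_2e_3e_4$ for $i\le4$ shows that the forms
$$q=\langle a_1,\dots,a_n\rangle,\qquad q'=\langle-da_1,\dots,-da_4,a_5,\dots,a_n\rangle$$
have isomorphic Clifford superalgebras. Over $\mathbb R$, with all $a_i=1$, they are not similar.

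\paragraph{Inverting $2$ Is Necessary.}
Take the same two forms over the discrete valuation ring $\mathbb Z[a_1,\dots,a_n]_{(2)}$, with the $a_i$ independent variables. Over the residue field $k$ the polar forms vanish. A link would therefore have $V^\perp=V$ over $k$, and the forms would be similar over $k$.

Their sets of values are the $k^2$-spans of their coefficients. The squarefree monomials are a basis of $k$ over $k^2$. So if $\lambda$ carries the second span into the first, every monomial occurring in $\lambda$ does too. The first four coefficients force this monomial to be $d$. But $da_5$ is not in the first span. Hence the forms are not linked.

\paragraph{Even Rank.}
Over $\mathbb Z[1/2]$, the forms $\langle1,17\cdot41\rangle$ and $\langle41,17\rangle$ have the same even Clifford algebra. Adding hyperbolic planes does not change its Morita class. A link would make the second residues at $17$ agree up to a unit $\lambda$ of $\mathbb Z[1/2]$, so $41\lambda$ would be a square modulo $17$. But $-1$ and $2$ are squares modulo $17$, and $41$ is not. So Theorem \ref{main} fails in every even rank.

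Finally, $\langle t,t^3\rangle$ and $\langle t^2,t^2\rangle$ over $\mathbb C[[t]]$ have isomorphic even Clifford algebras and nonisomorphic cokernels. So Corollary \ref{etale} fails for $n=2$.

\end{document}
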